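\documentclass[oneside,a4paper,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\title[Maslov index in naturally reductive manifolds]{Maslov index and singularities of the exponential map in naturally reductive semi-Riemannian manifolds}
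\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the Maslov index of every semi-Riemannian geodesic which is an orbit of a Killing field, and hence of every geodesic in a naturally reductive space. This extends the formula of Javaloyes and Piccione for locally symmetric manifolds, with no assumption on Jordan forms or on the final endpoint. We then ask whether the exponential map can be locally injective at a singular point. This never happens in a locally symmetric manifold, even at conjugate points which do not contribute to the Maslov index, nor in a naturally reductive space of dimension at most four. It does happen for a left-invariant naturally reductive metric on a five-dimensional Lie group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Along a Riemannian geodesic each conjugate point adds its multiplicity to the Morse index. Moreover, by a theorem of Morse and Littauer \cite{ML,War}, the exponential map is not injective in any neighborhood of a singular vector. For an indefinite metric the Morse index is replaced by the Maslov index, to which a conjugate point may contribute with either sign, or not at all. Geodesics bifurcate, and so local injectivity fails, when the contribution is not zero \cite{PPT,GPP}; see \cite{Sze} for a related extension of Warner's results. When it is zero, bifurcation need not occur, as a conformally flat example in \cite{MPW} shows. Absence of bifurcation is weaker than local injectivity, because it concerns only the preimages of the points of one geodesic.

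Javaloyes and Piccione \cite{JP} studied these matters in locally symmetric manifolds, as a first step towards invariant metrics in general. Their main result expresses the Maslov index through the Jordan structure of the curvature operator at its negative eigenvalues. For Lie groups with a bi-invariant metric they deduced that the exponential map is not locally injective at conjugate points of nonzero signature. For Lorentzian groups of dimension less than $6$ they showed that the Maslov index counts the conjugate points. In the present paper we extend the formula to all homogeneous geodesics, remove the signature hypothesis and the dimension hypothesis, and show where the Morse--Littauer theorem stops being true.

The formula is easiest to describe for a quotient $G/H$ of a Lie group with a bi-invariant metric; every naturally reductive space has this form. Let $\gamma(t)=e^{tX}H$ and $D=\ad_X$. For all $T>0$ outside a discrete set, we prove that the Maslov index of $\gamma|_{[0,T]}$ is
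\[
-n_-(\fg)+\sum_{\alpha>0}\Big\lfloor\frac{T\alpha}{2\pi}\Big\rfloor\sigma_\alpha
+n_-\Big(\big\langle\tfrac{TD}2\coth\tfrac{TD}2\,\cdot,\cdot\big\rangle\big|_{\fh}\Big),
\]
where $n_-$ denotes the index of a form and $\sigma_\alpha$ is the signature of the generalized eigenspace of $D^2$ for the eigenvalue $-\alpha^2$. Theorem~\ref{thm:main} covers all $T$, and all geodesics which are orbits of Killing fields.

As to the singularities of the exponential map, we show that in a locally symmetric manifold every fiber is a submanifold whose dimension is the multiplicity of the conjugate point. Thus every conjugate point is a bifurcation point (Theorem~\ref{thm:sym}). For Lorentzian groups of any dimension, and for their quotients, all conjugate points are nondegenerate and contribute their multiplicity (Proposition~\ref{prop:lor}). One is led to expect the Morse--Littauer theorem in all naturally reductive spaces. This is true in dimension at most four (Theorem~\ref{thm:four}) and false in dimension five: there is a left-invariant naturally reductive metric of signature $(3,2)$ on $\mathrm{SU}(2)\times\mathrm{Aff}^+(\R)$ whose exponential map is injective around a singular vector (Theorem~\ref{thm:example}). This settles the question in every signature except the Lorentzian one in dimension at least five, which we leave open.

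The symplectic tools used for the formula are known. Lemma~\ref{lem:change} is a version of Duistermaat's comparison of boundary conditions \cite{Dui} (see also \cite{JP2}), and the passage from $G$ to $G/H$ is akin to the results on submersions in \cite{CJP}. For an autonomous Hamiltonian system, Portaluri \cite{Por} writes the Maslov index as the Conley--Zehnder index plus a signature, under the assumption that the final instant is not conjugate, and he evaluates the first term in the semisimple case. Our method is to realize the Jacobi equation as a reduction of an equation of the type solved in \cite{JP}, and it needs neither assumption. Jacobi fields in Riemannian naturally reductive spaces were studied by Ziller \cite{Zil}, and the proof of Theorem~\ref{thm:sym} adapts the variational completeness argument of Bott and Samelson \cite{BS}.

Section~\ref{sec:alg} contains the linear algebra. The Jacobi equation of a homogeneous geodesic is described in Section~\ref{sec:hom}, and the Maslov index is computed in Section~\ref{sec:mas}. The positive results on bifurcation are in Section~\ref{sec:sing}, and the counterexample is in Section~\ref{sec:ex}.

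\section{Algebraic preliminaries}\label{sec:alg}

We write $n_-(F)$, $n_+(F)$ and $n_0(F)$ for the index, coindex and nullity of a symmetric bilinear form $F$. A \emph{scalar product} is a nondegenerate symmetric bilinear form. If $U$ is a subspace and $U^F$ is its $F$-orthogonal space, then
\begin{equation}\label{eq:index}
n_-(F)=n_-(F|_U)+n_-(F|_{U^F})+\dim(U\cap U^F)-\dim(U\cap\Ker F).
\end{equation}
Indeed, one may divide by $\Ker F$ and then split off complements of $U\cap U^F$ in $U$ and in $U^F$. What remains is a space of neutral signature and of dimension $2\dim(U\cap U^F)$.

\subsection{The Maslov index}
We use the conventions of \cite{JP}. Let $L_0,L_1$ be transverse Lagrangians in a symplectic space $(P,\omega)$. A Lagrangian $L$ transverse to $L_1$ is the graph of a map $\theta:L_0\to L_1$, and we put $\varphi(L)=\omega(\theta\,\cdot,\cdot)|_{L_0}$. If a path $\ell:[a,b]\to\Lambda(P)$ of Lagrangians stays transverse to $L_1$, its Maslov index is
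\begin{equation}\label{eq:chart}
\mu_{L_0}(\ell)=n_-\big(\varphi(\ell(a))\big)-n_-\big(\varphi(\ell(b))\big).
\end{equation}
For general continuous paths, $\mu_{L_0}$ is determined by additivity under concatenation. It is additive under direct sums, and it is invariant under homotopies along which $\dim(\ell(a)\cap L_0)$ and $\dim(\ell(b)\cap L_0)$ remain constant. In particular, $\mu_{L_0}(\phi\ell)=\mu_{L_0}(\ell)$ if $\phi(t)$ is a path of symplectic maps which preserve $L_0$, with $\phi(a)=1$.

\begin{lem}\label{lem:red}
Let $I\subset P$ be isotropic, let $\rho:I^\omega\to I^\omega/I$ be the projection, and let $L_*\supset I$ be Lagrangian. If $\ell(t)\cap I=0$ for all $t$, then the path $\ell^I(t)=\rho(\ell(t)\cap I^\omega)$ is continuous and $\mu_{L_*}(\ell)=\mu_{\rho(L_*)}(\ell^I)$.
\end{lem}

\begin{proof}
Write $P=P'\oplus I\oplus I'$, where $I'$ is an isotropic complement of $I^\omega$ and $P'=(I\oplus I')^\omega\cong I^\omega/I$. Then $L_*=\rho(L_*)\oplus I$, and the symplectic maps $\phi_s(x,i,i')=(x,si,s^{-1}i')$, $0<s\le1$, preserve $L_*$.

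Since $\ell(t)+I^\omega=P$, locally in $t$ we can choose a continuous basis of $\ell(t)$ made of vectors $(x_j,i_j,0)$ and $(x_k,i_k,i_k')$, where the $i_k'$ form a basis of $I'$. The $x_j$ are independent, because $\ell(t)\cap I=0$. Now $\phi_s\ell(t)$ is spanned by the vectors $(x_j,si_j,0)$ and $(sx_k,s^2i_k,i_k')$, and for $s=0$ these form a basis of $\ell^I(t)\oplus I'$. We obtain a homotopy from $\ell$ to $\ell^I\oplus I'$. Along it the dimension of the intersection with $L_*$ does not depend on $s\in[0,1]$, since $\rho$ maps $\ell(t)\cap L_*$ isomorphically onto $\ell^I(t)\cap\rho(L_*)$.
\end{proof}

\subsection{Change of the reference Lagrangian}
Let $\fg$ be a real vector space with a scalar product $\ip\cdot\cdot$, let $\fh\subset\fg$ be a nondegenerate subspace and let $\fm=\fh^\perp$. The orthogonal projections are denoted by $\pi_\fh$ and $\pi_\fm$. On $P=\fg\oplus\fg$ consider the symplectic form
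\[
\omega\big((u,p),(u',p')\big)=\ip{p'}u-\ip p{u'}
\]
and the Lagrangians $L_0=0\oplus\fg$ and $L_\fh=\fh\oplus\fm$. For any Lagrangian $L$, let $\fh_L$ be the space of those $u\in\fh$ such that $(u,p)\in L$ for some $p$. Since $L$ is isotropic, $q_L(u,u')=\ip p{u'}$ is a well defined symmetric form on $\fh_L$. Put $\iota(L)=n_-(q_L)+n_0(q_L)$.

\begin{lem}\label{lem:change}
For every continuous path $\ell:[a,b]\to\Lambda(P)$,
\[
\mu_{L_\fh}(\ell)-\mu_{L_0}(\ell)=\iota(\ell(b))-\iota(\ell(a)).
\]
\end{lem}

\begin{proof}
By subdividing, we may assume that a Lagrangian $L_1$ is transverse to $L_0$, to $L_\fh$ and to all $\ell(t)$. Then $L_1=\{(u,Cu)\}$, with $C$ symmetric and $C_\fh=\pi_\fh C|_\fh$ invertible. Each $L$ transverse to $L_1$ can be written as
\[
L=\{(\mathcal By,\;y+C\mathcal By):y\in\fg\}
\]
with $\mathcal B$ symmetric, and $L_\fh$ corresponds to $\mathcal B_\fh=-C_\fh^{-1}\pi_\fh$. The form $\varphi(L)$ is represented by $\mathcal B$ for the pair $(L_0,L_1)$, and by $\mathcal B-\mathcal B_\fh$ for the pair $(L_\fh,L_1)$. By \eqref{eq:chart} it suffices to show that $n_-(\mathcal B)-n_-(\mathcal B-\mathcal B_\fh)-\iota(L)$ does not depend on $L$.

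Consider on $\fg\oplus\fh$ the quadratic form
\[
F(y,z)=\ip{\mathcal By}y-2\ip yz-\ip{Cz}z .
\]
Completing the square in $z$ gives $n_-(F)=n_-(\mathcal B-\mathcal B_\fh)+n_+(C_\fh)$. Next apply \eqref{eq:index} with $U=\fg\oplus0$. Here $U^F=\{(y,z):z=\mathcal By\}$, and $F|_{U^F}$ is the pull-back of $-q_L$ by the surjection $(y,z)\mapsto z$ onto $\fh_L$. Moreover $U\cap U^F=\Ker\mathcal B$ and $U\cap\Ker F=\Ker\mathcal B\cap\fm$. Since $\fh_L=\fh\cap(\Ker\mathcal B)^\perp$, the dimensions of these two spaces differ by $\dim\fh-\dim\fh_L$. Hence
\[
n_-(F)=n_-(\mathcal B)+n_+(q_L)+\dim\fh-\dim\fh_L=n_-(\mathcal B)+\dim\fh-\iota(L).
\]
Comparing the two expressions for $n_-(F)$ concludes the proof.
\end{proof}

\section{Homogeneous geodesics and conjugate points}\label{sec:hom}

A geodesic $\gamma$ of a semi-Riemannian manifold $(M,g)$ is \emph{homogeneous} if it is an integral curve of a Killing field. We will describe its Jacobi fields by means of a single skew-symmetric operator.

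\begin{defin}
A \emph{Jacobi triple} $(\fg,\fh,D)$ consists of $\fg=\fh\oplus\fm$ as above and of a skew-symmetric operator $D$ on $\fg$ with $D\fh\subset\fm$. Put
\[
S=\pi_\fm D|_\fm,\qquad \Psi_t=\int_0^te^{-sD}\,ds .
\]
The triple is a \emph{model} for $\gamma$ if there is a smooth family of isometries $\fm\to T_{\gamma(t)}M$ in which the covariant derivative along $\gamma$ is $\frac d{dt}+\frac12S$ and the Jacobi fields vanishing at $t=0$ are $v(t)=\pi_\fm\Psi_tY$, $Y\in\fm$.
\end{defin}

Note that $u=\Psi_tY$ is the solution of
\begin{equation}\label{eq:u}
u'+Du=Y,\qquad u(0)=0 .
\end{equation}

We call $G/H$ \emph{normal homogeneous} if $G$ has a bi-invariant semi-Riemannian metric, $H$ is a closed subgroup whose Lie algebra $\fh$ is nondegenerate, and $G/H$ carries the metric induced by $\fm=\fh^\perp$. Such a space is naturally reductive, and its exponential map at the origin is $\Exp(X)=e^XH$, $X\in\fm$. Conversely, by a theorem of Kostant \cite{Kos}, extended to indefinite metrics in \cite{Ova}, every connected naturally reductive space has a normal homogeneous presentation in which $\fh$ acts faithfully on $\fm$.

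\begin{prop}\label{prop:model}
Every homogeneous geodesic has a model. In a normal homogeneous space, $(\fg,\fh,\ad_X)$ is a model for $\gamma(t)=e^{tX}H$.
\end{prop}

\begin{proof}
Let $\gamma$ be an integral curve of the Killing field $\xi$, and identify $\fm=T_{\gamma(0)}M$ with $T_{\gamma(t)}M$ by the flow of $\xi$. The covariant derivative becomes $\frac d{dt}+\frac12S$, where $S=2\nabla\xi$ is skew-symmetric, and the curvature operator along $\gamma$ becomes constant. So the Jacobi equation reads
\begin{equation}\label{eq:jacobi}
v''+Sv'+Rv=0
\end{equation}
with $R$ constant and $g$-symmetric. Let $\fh=\fm/\Ker R$, with the scalar product $\ip{[x]}{[y]}=g(Rx,y)$. On the orthogonal sum $\fg=\fm\oplus\fh$ define
\[
D(v,[x])=(Sv-Rx,[v]).
\]
Then $D$ is skew-symmetric and $D\fh\subset\fm$. For $Y\in\fm$ and $u=(v,[x])$, equation \eqref{eq:u} says that $v'+Sv-Rx=Y$ and $[x]'=-[v]$. Thus $v$ solves \eqref{eq:jacobi}, with $v(0)=0$ and $v'(0)=Y$.

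In $G/H$ we identify the tangent spaces along $\gamma$ by means of $e^{tX}$. The covariant derivative is then $\frac d{dt}+\frac12\pi_\fm\ad_X$ \cite[Chapter~X]{KN}. The Jacobi fields are as stated, because $e^{-tX}\frac{\partial}{\partial s}\big|_{s=0}e^{t(X+sY)}=\Psi_tY$.
\end{proof}

Fix a model for $\gamma$. An instant $t>0$ is conjugate to $0$ exactly when $\Psi_tY\in\fh$ for some nonzero $Y\in\fm$. By analyticity, conjugate instants are isolated. Consider the following subspaces of $P=\fg\oplus\fg$:
\begin{equation}\label{eq:elltilde}
\tilde\ell(t)=\big\{\big(u(t),\,u'(t)+\tfrac12Du(t)\big):u=\Psi_tY,\ Y\in\fg\big\}.
\end{equation}
The substitution $y=e^{tD/2}u$ turns $u''+Du'=0$ into $y''=\frac14D^2y$, and $y'=e^{tD/2}(u'+\frac12Du)$. Therefore
\begin{equation}\label{eq:gauge}
e^{tD/2}\,\tilde\ell(t)=\big\{(y(t),y'(t)):y''=\tfrac14D^2y,\ y(0)=0\big\},
\end{equation}
and in particular $\tilde\ell(t)$ is Lagrangian. We denote the form $q_{\tilde\ell(t)}$ by $Q_t$. By \eqref{eq:u} and $D\fh\perp\fh$, it is given by
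\begin{equation}\label{eq:Q}
Q_t(\Psi_tY,Z)=\ip YZ\qquad\text{for }\Psi_tY,\,Z\in\fh\cap\Ima\Psi_t .
\end{equation}

We say that $t>0$ is \emph{resonant} if $\Psi_t$ is singular, that is, if $t\alpha\in2\pi\Z$ for some eigenvalue $i\alpha$ of $D$ with $\alpha>0$. Let
\begin{equation}\label{eq:f}
f(x)=\frac x2\coth\frac x2=1+\sum_{k\ge1}\frac{2x^2}{x^2+4k^2\pi^2}.
\end{equation}

\begin{lem}\label{lem:nonres}
If $t$ is not resonant, then $Q_t$ is defined on all of $\fh$, and $t\,Q_t=\ip{f(tD)\,\cdot}{\cdot}|_\fh$. Moreover, $\Ker(\pi_\fm\Psi_t|_\fm)=\Psi_t^{-1}(\Ker Q_t)$ and
\begin{equation}\label{eq:jac}
\det(\pi_\fm\Psi_t|_\fm)=\det\Psi_t\cdot\det Q_t ,
\end{equation}
where $Q_t$ is regarded as an operator on $\fh$.
\end{lem}

\begin{proof}
By \eqref{eq:Q}, $Q_t$ is the operator $\pi_\fh\Psi_t^{-1}|_\fh$. The first assertion follows from $\Psi_t^{-1}=t^{-1}f(tD)+\frac12D$, and the second one is immediate. Formula \eqref{eq:jac} is Jacobi's identity for complementary minors of a matrix and its inverse.
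\end{proof}

\section{Computation of the Maslov index}\label{sec:mas}

The Maslov index $\mu(\gamma,T)$ of $\gamma|_{[0,T]}$ is the Maslov index, relative to $0\oplus T_{\gamma(0)}M$, of the path $\{(J(t),\frac{\mathrm D}{dt}J(t))\}$, $t\in[0,T]$. Here $J$ runs over the Jacobi fields with $J(0)=0$, written in a parallel frame. As in \cite{JP}, the initial instant is included, so that $\mu(\gamma,T)=-n_-(g)$ for small $T$.

We recall the formula of \cite[Corollary~4.8]{JP}, in the only case that we need, namely the equation $y''=\frac14D^2y$ in $\fg$. For $\alpha>0$, let $\sigma_\alpha$ be the signature of the scalar product on $E_\alpha=\Ker(D^2+\alpha^2)^{\dim\fg}$. The space $E_\alpha$ is an orthogonal sum of Jordan blocks of $D^2$. On a block of size $n$ there is a Jordan basis with $\ip{e_j}{e_k}=\epsilon\,\delta_{j+k,n+1}$, where $\epsilon=\pm1$. The Jordan signature $\tau_\alpha$ is the number of blocks with $\epsilon(-1)^{n+1}=1$. Finally, let $\nu_\alpha(T)$ be the number of integers $k\ge1$ with $2k\pi<T\alpha$. Then the Maslov index of the path \eqref{eq:gauge} on $[0,T]$ is
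\begin{equation}\label{eq:JP}
\mu_D(T)=-n_-(\fg)+\sum_{\alpha>0}\nu_\alpha(T)\,\sigma_\alpha+\sum_{\alpha>0,\ T\alpha\in2\pi\Z}\tau_\alpha .
\end{equation}

\begin{teo}\label{thm:main}
Let $\gamma$ be a homogeneous geodesic in a semi-Riemannian manifold, and let $(\fg,\fh,D)$ be any model for $\gamma$. Then, for every $T>0$,
\[
\mu(\gamma,T)=\mu_D(T)+n_-(Q_T)+n_0(Q_T),
\]
where $\mu_D(T)$ is given by \eqref{eq:JP} and $Q_T$ by \eqref{eq:Q}. In particular, this holds for every geodesic $e^{tX}H$ of a normal homogeneous space, with $D=\ad_X$.
\end{teo}

\begin{proof}
The frame of the model differs from a parallel frame by the isometries $e^{tS/2}$. Hence $\mu(\gamma,T)$ is the Maslov index, relative to $0\oplus\fm$, of the path
\[
\ell(t)=\big\{\big(v(t),\,v'(t)+\tfrac12Sv(t)\big):v=\pi_\fm\Psi_tY,\ Y\in\fm\big\}\subset\fm\oplus\fm .
\]
We claim that $\ell$ is a reduction of $\tilde\ell$. The subspace $I=\{(Z,\frac12DZ):Z\in\fh\}$ is contained in $L_\fh$, and
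\[
I^\omega=\{(u,p):p+\tfrac12Du\in\fm\}.
\]
The map $\rho(u,p)=(\pi_\fm u,\ \pi_\fm p-\frac12D\pi_\fh u)$ identifies $I^\omega/I$ symplectically with $\fm\oplus\fm$, and $\rho(L_\fh)=0\oplus\fm$. For the vector $(u,p)\in\tilde\ell(t)$ determined by $Y$ in \eqref{eq:elltilde}, we have
\[
p+\tfrac12Du=Y,\qquad p-\tfrac12Du=e^{-tD}Y .
\]
The second equality shows that $\tilde\ell(t)\cap I=0$. The first one shows that $(u,p)\in I^\omega$ exactly when $Y\in\fm$, and in that case $\rho(u,p)=(v,v'+\frac12Sv)$. This proves the claim, and Lemma~\ref{lem:red} gives $\mu(\gamma,T)=\mu_{L_\fh}(\tilde\ell)$.

The maps $e^{tD/2}$, acting on both summands of $P$, are symplectic and preserve $L_0$. So $\mu_{L_0}(\tilde\ell)=\mu_D(T)$ by \eqref{eq:gauge}. Finally, $\tilde\ell(0)=L_0$ and $\iota(L_0)=0$, and the formula follows from Lemma~\ref{lem:change}.
\end{proof}

The \emph{contribution} of a conjugate instant $t_0$ is $\mu(\gamma,t_0+\varepsilon)-\mu(\gamma,t_0-\varepsilon)$, for small $\varepsilon>0$.

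\begin{cor}\label{cor:contr}
The contribution of $t_0$ equals
\[
\sum_{\alpha>0,\ t_0\alpha\in2\pi\Z}\sigma_\alpha+n_-(Q_{t_0+\varepsilon})-n_-(Q_{t_0-\varepsilon}).
\]
Moreover, $0\le\mu(\gamma,T)-\mu_D(T)\le\dim\fh$ for all $T$. If $\gamma$ is defined for all positive times, then
\[
\lim_{T\to\infty}\frac{\mu(\gamma,T)}T=\frac1{2\pi}\sum_{\alpha>0}\alpha\,\sigma_\alpha ,
\]
and $\gamma$ has infinitely many conjugate points when this number is not zero.\qed
\end{cor}

\begin{rem}
Consider a constant symplectic system $v'=\mathfrak Av+\mathfrak B\beta$, $\beta'=\mathfrak Cv-\mathfrak A^*\beta$, with $\mathfrak B$ invertible. Put $g=\mathfrak B^{-1}$ and write $\mathfrak A=\mathfrak A_0-\frac12S$, with $\mathfrak A_0$ symmetric and $S$ skew-symmetric for $g$. The symplectic substitution $\beta\mapsto\beta+g\mathfrak A_0v$ fixes the Lagrangian $\{v=0\}$, and it turns the system into an equation \eqref{eq:jacobi} with momentum $g(v'+\frac12Sv)$. So Theorem~\ref{thm:main} computes its Maslov index. The hypothesis of \cite[Corollary~5.8]{JP} that $\mathfrak B^{-1}\mathfrak A$ be symmetric is the case $S=0$.
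\end{rem}

\section{Singularities of the exponential map}\label{sec:sing}

Let $\gamma(t)=\exp_p(tX)$. We call $t_0>0$ a \emph{bifurcation instant} if there are $t_j\to t_0$ and $X_j\to X$, with $X_j\ne X$, such that $\exp_p(t_jX_j)=\gamma(t_j)$. In this case $\exp_p$ is not injective in any neighborhood of $t_0X$. We will use the following result of \cite{PPT} (see also \cite{GPP}):
\begin{equation}\label{eq:PPT}
\parbox{0.8\textwidth}{\emph{an isolated conjugate instant whose contribution to the Maslov index is not zero is a bifurcation instant.}}
\end{equation}

\subsection{Locally symmetric manifolds}
The next statement removes the signature hypothesis from \cite[Proposition~5.11(e)]{JP}.

\begin{teo}\label{thm:sym}
Let $M$ be locally symmetric, let $X$ be in the domain of $\exp_p$, and let $m=\dim\Ker d\exp_p(X)$. Near $X$, the fiber of $\exp_p$ through $X$ is a submanifold of dimension $m$. In particular, every conjugate instant is a bifurcation instant.
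\end{teo}

\begin{proof}
Near $p$, the manifold $M$ is isometric to a symmetric space $G/H$, with Cartan decomposition $\fg=\fh\oplus\fm$. Continuing this isometry along $\gamma$, we get a local isometry $\psi$ at $\gamma(1)$ with $\psi\circ\exp_p=\Exp$ near $X$. So we may assume $M=G/H$.

Put $D=\ad_X$. The differential of $\Exp$ at $X$ is identified with $\frac{\sinh D}D\big|_\fm$. Its kernel $\mathcal N$ is the sum of the spaces $\mathcal N_k=\fm\cap\Ker(D^2+k^2\pi^2)$, $k\ge1$. The group $K=H\cap e^XHe^{-X}$ fixes both endpoints of $\gamma|_{[0,1]}$, so the orbit $\Ad(K)X$ lies in the fiber. Given $Y\in\mathcal N_k$, let $Z=DY\in\fh$. Then $e^{-D}Z=(-1)^kZ\in\fh$, so $Z$ belongs to the Lie algebra of $K$. Also $[Z,X]=k^2\pi^2Y$. Hence the tangent space of the orbit contains $\mathcal N$.

On the other hand, $\dim M-m$ of the components of $\Exp$ have independent differentials at $X$. Thus the fiber is contained, near $X$, in a submanifold of dimension $m$. The orbit map is a submersion into this submanifold at the identity, so the fiber fills a neighborhood of $X$ in it.
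\end{proof}

\subsection{Lorentzian groups and their quotients}
Recall that a conjugate instant $t_0$ is \emph{nondegenerate} if $g$ is nondegenerate on the space $\{\frac{\mathrm D}{dt}J(t_0)\}$, where $J$ runs over the Jacobi fields vanishing at $0$ and at $t_0$. Its contribution is then the signature of $g$ on this space. The following result is obtained in \cite{JP} for trivial $H$ and $\dim G\le5$.

\begin{prop}\label{prop:lor}
Let $G/H$ be normal homogeneous, where the bi-invariant metric of $G$ is Lorentzian. Then every conjugate instant is nondegenerate, contributes its multiplicity, and is a bifurcation instant.
\end{prop}

\begin{proof}
If $\fh$ is not positive definite, then $G/H$ is Riemannian and the assertion is known. Assume that $\fh$ is positive definite, and let $0\ne Y\in\fm$ satisfy $Z=\Psi_{t_0}Y\in\fh$. If $Y$ were causal, all the vectors $e^{-sD}Y$ would lie in the same half of the causal cone. Their integral $Z$ would then be a nonzero causal vector, which is impossible. So $\ip YY>0$. By \eqref{eq:u} we have $e^{-t_0D}Y=Y-DZ\in\fm$, and this vector is the derivative at $t_0$ of the corresponding Jacobi field. It is spacelike, because $e^{-t_0D}$ is an isometry. The last assertion follows from \eqref{eq:PPT}.
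\end{proof}

\subsection{Dimension at most four}
Four-dimensional naturally reductive spaces are studied in \cite{BCR}; the argument below does not rely on a classification.

\begin{teo}\label{thm:four}
In a naturally reductive semi-Riemannian space of dimension at most $4$, every conjugate instant is a bifurcation instant.
\end{teo}

\begin{proof}
Multiplying by a flat factor, we may assume $\dim M=4$. Write $M=G/H$ as a normal homogeneous space with $\fh\subset\mathfrak{so}(\fm)$, and let $\Omega(x,y,z)=\ip{[x,y]}z$, an invariant $3$-form on $\fg$. If $\fh=0$ or $\Omega|_\fm=0$, then $M$ is locally symmetric and Theorem~\ref{thm:sym} applies. Otherwise $\Omega|_\fm$ is the contraction of a volume form of $\fm$ with a vector $\xi\ne0$. We have $[\fh,\xi]=0$ and $\Omega(\xi,\fm,\fm)=0$, so $\xi$ is central in $\fg$. Let $t_0$ be a conjugate instant along $e^{tX}H$, and put $D=\ad_X$.

\smallskip
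\emph{Case 1: $\fh=\R Z$.} The form $\Omega$ descends to the $4$-dimensional space $\fg/\R\xi$, so it is decomposable. Hence the skew-symmetric operator $D$ has rank at most $2$, and $D^3=\kappa D$ for some $\kappa\in\R$. For nonresonant $t$, Lemma~\ref{lem:nonres} and \eqref{eq:f} give
\[
t\,Q_t(Z,Z)=\ip ZZ+\ip{D^2Z}Z\sum_{k\ge1}\frac{2t^2}{\kappa t^2+4k^2\pi^2}.
\]
The series is strictly increasing in $t>0$ between its poles. If $t_0$ is not resonant, then $Q_{t_0}=0$, and this forces $\ip{D^2Z}Z\ne0$. So $Q_t$ changes sign at $t_0$, the contribution is $\pm1$ by Corollary~\ref{cor:contr}, and \eqref{eq:PPT} applies.

If $t_0$ is resonant, then $\kappa<0$, $D$ is semisimple and $e^{t_0D}=1$. When $DZ\ne0$, the curve $X_s=\Ad(e^{sZ})X$ in $\fm$ has nonzero velocity, and $e^{t_0X_s}=e^{t_0X}$. When $DZ=0$, the sign of $Q_t$ is constant, and the contribution is the signature of the plane $\Ima D$. This plane is definite, since it is nondegenerate and $D^2=\kappa<0$ on it. Again \eqref{eq:PPT} applies.

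\smallskip
In the remaining cases $\dim\fh\ge2$. Since $\fh$ has an invariant scalar product, its center is the orthogonal space of $[\fh,\fh]$ in $\fh$. So $\fh$ is abelian if $\dim\fh=2$, and it has nonzero center if it is solvable.

\smallskip
\emph{Case 2: $\dim\fh\ge2$ and $\ip\xi\xi\ne0$.} The stabilizer of $\xi$ in $\mathfrak{so}(\fm)$ is $\mathfrak{so}(3)$ or $\mathfrak{so}(1,2)$. It has no abelian subalgebra of dimension $2$, so it equals $\fh$. As $\fg$ is the orthogonal sum of the ideals $\R\xi$ and $\xi^\perp$, the space $M$ is locally the product of a line and a $3$-manifold of constant curvature. Theorem~\ref{thm:sym} applies.

\smallskip
\emph{Case 3: $\dim\fh\ge2$ and $\ip\xi\xi=0$.} The stabilizer of $\xi$ is $\mathfrak{so}(V)\ltimes V$, where $V$ is the nondegenerate plane $(\fm\cap\xi^\perp)/\R\xi$. This algebra is solvable and has no center, so $\fh$ is abelian of dimension $2$. It meets $V$ nontrivially, and nonzero elements of $\mathfrak{so}(V)$ are invertible; hence $\fh=V$. Therefore $[\fh,\fm\cap\xi^\perp]\subset\R\xi$. It follows that $\Omega$ vanishes on the ideal $\fn=\xi^\perp\subset\fg$, that is, $[\fn,\fn]\subset\R\xi$.

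Rescale so that $t_0=1$, and let $0\ne Y\in\fm$ satisfy $Z=\Psi_1Y\in\fh$. Then $\ip Y\xi=\ip Z\xi=0$, so $Y\in\fn$. The curve $t\mapsto e^{-tX}e^{t(X+sY)}$ has right logarithmic derivative $se^{-tD}Y\in\fn$. Since $[\fn,\fn]\subset\R\xi$ is central, its value at $t=1$ is $e^{sZ+s^2c\,\xi}$ for some constant $c$. Thus $\Exp(X+sY-s^2c\,\xi)=\Exp(X)$ for all $s$.
\end{proof}

\section{An example and final remarks}\label{sec:ex}

\subsection{A locally injective singularity}
We will use the following elementary criterion.

\begin{lem}\label{lem:inj}
Let $F$ be a smooth map between manifolds of the same dimension, with $\Ker dF(X)=\R Y\neq0$. Assume that the Jacobian determinant $\mathcal J$ of $F$ does not change sign near $X$, and that $d^2\mathcal J_X(Y,Y)\ne0$. Then $F$ is injective in a neighborhood of $X$.
\end{lem}

\begin{proof}
In suitable coordinates on a box centered at $X$, we have $F(s,y)=(\psi(s,y),y)$ with $s\in\R$, and $\partial_s\psi$ is $\mathcal J$ times a nowhere vanishing function. Since $\mathcal J$ and $d\mathcal J$ vanish at $X$, we get $\partial_s^3\psi\ne0$ on a smaller box. So on each segment $y=\mathrm{const}$ the function $\partial_s\psi$ has at most two zeros, and it does not change sign. Hence $\psi(\cdot,y)$ is strictly monotone.
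\end{proof}

Let $\mathrm{Aff}^+(\R)$ be the group of increasing affine maps of the line.

\begin{teo}\label{thm:example}
The group $\mathrm{SU}(2)\times\mathrm{Aff}^+(\R)$ has a complete, left-invariant, naturally reductive metric of signature $(3,2)$ with the following property. The exponential map of the metric at the identity is singular at some vector $X_*$, and it is injective in a neighborhood of $X_*$.
\end{teo}

\begin{proof}
\emph{Step 1: one simple factor.} On $\mathfrak s_1=\mathfrak{su}(2)$ and $\mathfrak s_2=\mathfrak{sl}(2,\R)$ consider $B(x,y)=-\frac12\operatorname{tr}(xy)$, whose signatures are $(3,0)$ and $(1,2)$. Let $B(x,x)=r^2$, with $r>\pi$ and $r\notin\pi\Z$. Then $\ad_x^2=-4r^2$ on $x^\perp$, so for any $z$
\begin{equation}\label{eq:q}
B\big(f(\ad_x)z,z\big)=h\,B(z,z)+k\,B(x,z)^2,\qquad h=r\cot r,\quad k=\frac{1-h}{r^2}.
\end{equation}
We have $r\,dh/dr=-\Delta$, where $\Delta=r^2+h^2-h>0$. So locally $k$ is a function of $h$. Denoting $d/dh$ by a dot, we find
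\begin{equation}\label{eq:kdot}
r^2\dot k=-1+\frac{2(1-h)}\Delta,\qquad
r^2\Delta^2\ddot k=-4r^2+6(1-h)+\frac{4(1-h)r^2}\Delta .
\end{equation}

\emph{Step 2: choice of the parameters.} Let $\theta\in\left]0,\frac\pi2\right[$ satisfy $\cot\theta=1/\sqrt2$. For a large integer $N$, put $r_1=N\pi+\theta$ and $r_2=N\pi-\theta$. A subscript $i$ will denote evaluation at $r_i$; thus $h_1=r_1/\sqrt2$ and $h_2=-r_2/\sqrt2$. Define
\[
w_i=\frac1{k_i-h_i\dot k_i},\qquad \epsilon_i=-\dot k_iw_i^2,\qquad \lambda_i=2k_iw_i .
\]
As $N\to\infty$ we have $\Delta_i/r_i^2\to\frac32$, $k_i\to0$ and $r_i^2k_i^2\to\frac12$. From \eqref{eq:kdot} we obtain
\begin{equation}\label{eq:limits}
r_i^2\dot k_i\to-1,\quad r_i^4\ddot k_i\to-\frac{16}9,\quad \frac{w_i}{r_i^2}\to\frac35,\quad\frac{\epsilon_i}{w_i}\to\frac35,\quad\frac{\lambda_i^2}{w_i}\to\frac65 .
\end{equation}
Consider the quadratic forms
\[
\Pi_i(\delta,\eta)=\tfrac12\ddot k_i\delta^2+2\dot k_i\delta\eta+\Big(k_i-\frac{\lambda_i^2}{w_i}\Big)\eta^2 .
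\]
By \eqref{eq:limits}, $\Pi_i(r_i^2\zeta,\eta)$ tends to $-\frac89\zeta^2-2\zeta\eta-\frac65\eta^2$. This limit is negative definite, since $\frac89\cdot\frac65=\frac{16}{15}>1$. We fix $N$ so large that both $\Pi_i$ are negative definite and $0<\epsilon_i<w_i$. Note that $\lambda_1<0<\lambda_2$.

By \eqref{eq:kdot}, $r_i^2\epsilon_i-w_i^2=2w_i^2(h_i-1)/\Delta_i$. This number is positive for $i=1$ and negative for $i=2$. Hence there are $x_i,z_i\in\mathfrak s_i$ with
\[
B(x_i,x_i)=r_i^2,\qquad B(x_i,z_i)=w_i,\qquad B(z_i,z_i)=\epsilon_i .
\]

\emph{Step 3: the space.} Put $c_i=1/(|\lambda_i|w_i)>0$ and $c_0=-c_1w_1-c_2w_2<0$, so that
\begin{equation}\label{eq:balance}
c_1w_1+c_2w_2+c_0=0,\qquad c_1\lambda_1w_1+c_2\lambda_2w_2=0 .
\end{equation}
Let $G=\mathrm{SU}(2)\times\widetilde{\mathrm{SL}}(2,\R)\times\R$, with the bi-invariant metric $c_1B\oplus c_2B\oplus c_0\,dt^2$, which has signature $(4,3)$. Let $\fh$ be the abelian subalgebra spanned by
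\[
Z=(z_1,z_2,1),\qquad W=(\lambda_1z_1,\lambda_2z_2,0).
\]
We have $\ip ZZ=\sum c_i(\epsilon_i-w_i)<0$ and $\ip WW=\sum c_i\lambda_i^2\epsilon_i>0$. So $\fh$ has signature $(1,1)$, and $\fm=\fh^\perp$ has signature $(3,2)$.

Since $\epsilon_2>0$, the element $z_2$ is elliptic. The Iwasawa decomposition then reads $\widetilde{\mathrm{SL}}(2,\R)=\mathrm{Aff}^+(\R)\cdot e^{\R z_2}$, with $e^{\R z_2}\cong\R$. The group $H=e^{\fh}$ projects isomorphically onto $e^{\R z_2}\times\R$. Therefore $H$ is closed, and $\mathrm{SU}(2)\times\mathrm{Aff}^+(\R)$ acts simply transitively on the normal homogeneous space $G/H$. By \eqref{eq:balance}, the vector $X_*=(x_1,x_2,1)$ lies in $\fm$.

\emph{Step 4: the Jacobian.} Let $X=(y_1,y_2,y_0)\in\fm$ be close to $X_*$. The condition $\ip XW=0$ says that
\[
B(y_i,z_i)=(1+\eta)\,w_i
\]
with the same $\eta$ for $i=1,2$. Let $h_i+\delta_i$ be the value of $h$ at $y_i$, and write $O(j)$ for terms of order at least $j$ in $(\delta_1,\delta_2,\eta)$. By \eqref{eq:q}, the number $q_i=B(f(\ad_{y_i})z_i,z_i)$ is an analytic function of $\delta_i$ and $\eta$. The definitions of $w_i$, $\epsilon_i$ and $\lambda_i$ give
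\[
q_i=w_i+\lambda_iw_i\eta+w_i^2\big(\tfrac12\ddot k_i\delta_i^2+2\dot k_i\delta_i\eta+k_i\eta^2\big)+O(3).
\]
The instant $t=1$ is not resonant for $\ad_X$, because $r_i\notin\pi\Z$. Let $Q=Q_1$ be the form associated with $X$, and put $\Gamma=\sum c_i\lambda_i^2w_i>0$. By Lemma~\ref{lem:nonres} and \eqref{eq:balance},
\begin{align*}
Q(Z,Z)&=\sum c_iq_i+c_0=\sum c_iw_i^2\,\Pi_i(\delta_i,\eta)+\Gamma\eta^2+O(3),\\
Q(Z,W)&=\sum c_i\lambda_iq_i=\Gamma\eta+O(2),\\
Q(W,W)&=\sum c_i\lambda_i^2q_i=\Gamma+O(1).
\end{align*}
Consequently
\begin{equation}\label{eq:det}
Q(Z,Z)\,Q(W,W)-Q(Z,W)^2=\Gamma\sum c_iw_i^2\,\Pi_i(\delta_i,\eta)+O(3).
\end{equation}
The quadratic term is negative definite in $(\delta_1,\delta_2,\eta)$. By \eqref{eq:jac}, the Jacobian $\mathcal J$ of $\Exp$ is the function \eqref{eq:det} times a nowhere vanishing factor. So $\mathcal J$ vanishes at $X_*$ and does not change sign near $X_*$.

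At $X_*$ we have $\Ker Q=\R Z$. By Lemma~\ref{lem:nonres}, the kernel of $d\Exp(X_*)$ is spanned by $Y=f(D)Z+\frac12DZ$, where $D=\ad_{X_*}$. Its components satisfy $B(Y_i,z_i)=q_i=w_i$, so $d\eta(Y)=1$. Hence $d^2\mathcal J_{X_*}(Y,Y)\ne0$, and Lemma~\ref{lem:inj} concludes the proof.
\end{proof}

\subsection{Final remarks}
The conjugate point in Theorem~\ref{thm:example} has multiplicity one and is not a bifurcation point. By \eqref{eq:PPT} its contribution is zero, so it is degenerate, although $\ad_{X_*}$ is semisimple. Thus the link between degeneracy and Jordan blocks established in \cite[Corollary~4.9]{JP} does not carry over to the operator $D$ of a naturally reductive space.

Changing the sign of the metric and multiplying by flat factors, we get examples in every signature $(a,b)$ with $a,b\ge2$ and $a+b\ge5$. Together with Theorem~\ref{thm:four} and the classical Morse--Littauer theorem, this gives the following.

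\begin{cor}
Let $(a,b)$ be a signature with $\min(a,b)\ne1$ or $a+b\le4$. The following are equivalent:
\begin{itemize}
\item[(a)] in every naturally reductive space of signature $(a,b)$, the exponential map fails to be locally injective at each of its singular points;
\item[(b)] $\min(a,b)=0$ or $a+b\le4$.\qed
\end{itemize}
\end{cor}

For Lorentzian naturally reductive spaces of dimension at least five we have only the cases covered by Theorem~\ref{thm:sym}, Proposition~\ref{prop:lor} and \eqref{eq:PPT}. We do not know whether (a) holds for all of them.

\end{document}
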